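\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\dw}{dw}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Map}{Map}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}.}
\newcommand{\pf}{\smallskip\noindent\textit{Proof}. }

\begin{document}
\title{Corner Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large must the codimension of the corners be, if a finite list of blocks is to build every closed simply connected $d$-manifold? Up to domination the answer is exactly $\lfloor d/2\rfloor-1$. Up to diffeomorphism it lies between $\lfloor d/2\rfloor-1$ and $\lfloor d/2\rfloor+1$ for manifolds with torsion-free homology, and it is at most about $2d/3$ in general. Without simple connectivity the answer is $d-1$.
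\end{abstract}

Manifolds are smooth. Throughout, $d\ge5$ and $m=\lfloor d/2\rfloor$.

\head{Definition 1} A \emph{$k$-block decomposition} of a closed $d$-manifold is a finite cover by compact, connected, embedded $d$-manifolds with corners of codimension at most $k$, the \emph{blocks}. Their interiors are disjoint, and any two meet in a union of common faces.

\head{Definition 2} The \emph{corner width} $\cw(\mathcal M)$ of a family of closed $d$-manifolds is the least $k$ for which its members have $k$-block decompositions using, all together, finitely many diffeomorphism types of blocks. For oriented manifolds, $\dw(\mathcal M)$ is the least corner width of a family that dominates $\mathcal M$. This means that each member of $\mathcal M$ receives a map of nonzero degree from a member of that family.

\medskip
Thus $k=1$ means gluing along whole boundary components. Freedman's paper on group width \cite{F1} shows that this cannot build all $d$-manifolds from a finite list. It leaves open what happens with corners, and what happens for simply connected manifolds. We treat the two together. Let $\mathcal S_d$ be the family of closed simply connected $d$-manifolds, and $\mathcal T_d\subset\mathcal S_d$ the family of those with torsion-free homology.

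\head{Theorem 3}
\begin{itemize}
\item[(a)] $\dw(\mathcal S_d)=\dw(\mathcal T_d)=m-1$.
\item[(b)] $m-1\le\cw(\mathcal T_d)\le m+1$.
\item[(c)] $m-1\le\cw(\mathcal S_d)\le\max\{m+1,\ \lceil 2d/3\rceil-2\}$.
\end{itemize}

The upper bounds take three steps. We resolve a simply connected space by wedges of spheres, so that its $d$-dimensional bordism comes from high-dimensional bordism of the wedges. A finiteness property of polynomial functors turns this into manifolds assembled from one finite set of tiles. We then carry the structure through the surgeries that lead from such a manifold to the given one.

We begin with the lower bounds. The following standard fact will be used twice.
\begin{itemize}
\item[$(*)$] A simply connected space $Y$ of finite rational type receives a rational equivalence from a complex $B$ with finite skeleta, no $1$-cells and zero cellular differential.
\end{itemize}
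Indeed, one attaches the $e$-cells along a basis of $\pi_e(Y,B^{(e-1)})\otimes\Q\cong H_e(Y;\Q)$.

\head{Lemma 4} For every $\nu$ there is an $M\in\mathcal T_d$ such that, if $X\to M$ has nonzero degree, then every $(m-2)$-block decomposition of $X$ has a block with $b_2\ge\nu$.

\pf Let $K$ be a totally real number field of degree $\nu$, with embeddings $\sigma_1,\dots,\sigma_\nu$. Let $A=\Q\oplus xK[x]$, with $\deg x=2$ and zero differential. Writing $R=\R[x_1,\dots,x_\nu]$, we have
$$A\otimes\R=R/(x_ix_j:i\ne j),\qquad ax=\sum\sigma_i(a)x_i\quad(a\in K).$$
By \cite{Su}, $A$ is the rational model of a simply connected space, which we replace by a complex $B$ as in $(*)$.

Suppose first that $d=2m$. Framed bordism is rationally homology, so some framed manifold $M\to B$ has nonzero class in $H_d(B;\Q)=\mathrm{Hom}(K,\Q)$. This class is $a\mapsto\mathrm{Tr}(ca)$ with $c\neq0$, so $x_1^m[M]=\sigma_1(c)\ne0$. Framed surgery makes $M\to B$ $m$-connected. Then $H_i(M)$ is free for $i<m$, and by duality $M\in\mathcal T_d$.

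The real minimal model $\mathcal A$ of $B$ is an $R$-algebra. It has a surjective quasi-isomorphism to $A\otimes\R$, and a map to $\Omega^*(M)$ taking the $x_i$ to closed forms $\omega_i$. For a manifold $X$ mapping to $M$ put
$$\K(X)=\Omega^*(X)\otimes\Lambda(y_2,\dots,y_\nu),\qquad dy_i=\omega_i .$$
We claim that $\omega_1^{m-1}$ is not exact in $\K(M)$. Consider the Koszul complex $R\otimes\Lambda(y_2,\dots,y_\nu)$. Since $x_1x_i=0$ for $i>1$, it has an $R$-linear chain map to $A\otimes\R$ sending $1$ to $x_1$ and the other monomials in the $y_i$ to zero. The complex is semifree, so this map lifts to $\mathcal A$. The lift gives an $\Omega^*(M)$-linear chain map $\K(M)\to\Omega^*(M)$ with $1\mapsto\omega_1$. It takes $\omega_1^{m-1}$ to $\omega_1^m$, which is not exact. This proves the claim.

If $d=2m+1$, remove an open ball from the $2m$-dimensional example to get $M_0$. The kernel of restriction from $\K(M)$ to $\K(M_0)$ has no cohomology below degree $2m$, so the claim holds for $M_0$. It therefore holds for $\partial(M_0\times D^2)$, which lies in $\mathcal T_d$ and retracts to $M_0$. Call this manifold $M$.

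In both cases the claim passes to $X$. Pushing forms forward to currents on $M$ is $\Omega^*(M)$-linear, and splits $\K(M)\to\K(X)$ on cohomology.

Now suppose that $X$ has an $(m-2)$-block decomposition in which every block has $b_2<\nu$. Group the open faces by codimension and thicken them. This gives an open cover $U_0,\dots,U_{m-2}$, each component of each $U_j$ lying in a neighborhood that deformation retracts to a block. On that block some nonzero rational class $ax$ vanishes. Since $\sigma_1(a)\ne0$, on the component $\omega_1$ is cohomologous to a combination of $\omega_2,\dots,\omega_\nu$. Hence $\omega_1$ is exact in each $\K(U_j)$. Cutting off the primitives gives $m-1$ representatives of $[\omega_1]$ in $\K(X)$, each vanishing on one member of a shrinking of the cover. Their product is zero, contrary to the claim. \qed

\medskip
This proves all the lower bounds in Theorem 3.

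\section*{Resolutions}

Fix $n\gg d$. Let $G$ be the Grassmannian of oriented $n$-planes in $\R^{2n}$, with tautological bundle $\gamma$. Thus $\pi_1G=\pi_3G=0$ and $\pi_2G=\Z/2$. For $X\to G$, let $\Th(X)$ be the Thom space of the pullback of $\gamma$, and put $h(X)=\Sigma^{-n}\Sigma^\infty\Th(X)$. Then $h_d(X)=\pi_{n+d}\Th(X)$ is the bordism group of $d$-manifolds whose normal Gauss map is lifted to $X$.

Let $X_\varnothing$ be either a point or the sphere generating $\pi_2G$. We work in the $\infty$-category of spaces under $X_\varnothing$ and over $G$. Write $VX$ for the homotopy fiber of $X\to G$. Let $\W$ be the full subcategory of finite wedges
$$X=X_\varnothing\vee S^{j_1}\vee\dots\vee S^{j_r},\qquad 2\le j_i\le d,$$
in which the added spheres map constantly to $G$. It has finite coproducts, and $\Map(X,Y)=\prod\Omega^{j_i}VY$. A set $I$ of added spheres determines a subwedge $X_I$, which is a retract of $X$. The Hilton--Milnor theorem gives, compatibly with subwedges,
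\begin{equation}\label{hm}
\Omega VX\simeq\Omega VX_\varnothing\times\prod_w\Omega S^{|w|}.
\end{equation}
Here $w$ runs over the basic Whitehead products in the spheres of $X$ that involve an added sphere, and $|w|-1$ is the sum of $\dim-1$ over the letters of $w$.

Call a simplicial object $X_\bullet$ of $\W$ \emph{free} if it has finitely many generators, each with a bidegree $(s,j)$, in the following sense. The wedge $X_p$ has one added sphere $S^j$ for each generator and each surjection $[p]\to[s]$, and degeneracies act on these indices by composition. We write $C_p$ for normalized chains. So $C_pH_j=C_pH_j(X_\bullet)$ is free abelian on the generators of bidegree $(p,j)$, apart from the contribution of $X_\varnothing$ to $C_0$.

\head{Lemma 5} Let $B\to G$ be a finite connected complex of dimension at most $d$ with no $1$-cells. For a suitable $X_\varnothing$, it is the realization of a free $X_\bullet$ such that:
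\begin{itemize}
\item[(i)] if the cellular differential of $B$ vanishes, all generators have $s\le j-2$;
\item[(ii)] in general, all generators have $s\le2j-3$, and the differential is injective on each $C_{2j-3}H_j$.
\end{itemize}

\pf We first note what these inequalities imply. A set of spheres of $X_p$ lies in the image of a single degeneracy as soon as $p$ exceeds the sum of their degrees $s$. Take a summand $\pi_jS^{|w|}$ of $\pi_jVX_p$. Let $w$ have $r$ distinct added letters, of dimensions $j_1,\dots,j_r$, and put $\varepsilon=j-1-\sum(j_i-1)\ge0$. The summand survives in $C_p\pi_jV$ only if
\begin{equation}\label{count}
p\le j-1-r-\varepsilon\ \text{ in case (i)},\qquad p\le2j-2-r-2\varepsilon\ \text{ in case (ii)}.
\end{equation}
The summand $\pi_jVX_\varnothing$ survives only for $p=0$. When $r=1$ and $\varepsilon=0$ the summand is generated by a sphere of the wedge, and is detected by homology. Also $\pi_2V\to H_2$ is injective, and $\pi_1V$ is constant. Hence, for $j\ge2$, the group $C_p\pi_jV$ vanishes for $p>j-2$ in case (i), and for $p>2j-3$ in case (ii). At the extreme value of $p$ the Hurewicz map is injective on it.

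We use the homotopy spectral sequence of a simplicial connected space \cite[Theorem B.5]{BF}, in the form of the exact couple of \cite{DKS}. Let $F_s\subset\pi_eV|X_\bullet|$ consist of the classes obtained by realizing simplicial maps $S^j\wedge\Delta^s/\partial\Delta^s\to VX_\bullet$, where $s+j=e$. Such a map has a \emph{leading term}, a cycle in $C_s\pi_jV$. If this is zero, the class lies in $F_{s-1}$. Moreover $F_{-1}=0$ and $F_{e-1}$ is everything.

We now build $X_\bullet$ over the skeleta of $B$. After a change of basis, at most one sphere of $B^{(2)}$ is essential in $G$. So $B^{(2)}$ is an object of $\W$, and we start with the constant simplicial object. Suppose $X_\bullet$ realizes $B^{(e)}$. The $(e+1)$-cells, with their maps to $G$, define a homomorphism
$$\alpha:L=\pi_{e+1}(B^{(e+1)},B^{(e)})\longrightarrow\pi_eVB^{(e)},$$
and we may attach cells along any basis of the free abelian group $L$. If $\alpha(b)\in F_s$, form the pushout along
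$$S^j\wedge\Delta^s/\partial\Delta^s\longrightarrow S^j\wedge\Delta^{s+1}/\Lambda_0^{s+1},\qquad j=e-s.$$
This attaches the cell $b$ and adds one generator, of bidegree $(s+1,j)$. Its boundary in $C_sH_j$ is the Hurewicz image of the leading term. For $s=-1$ we simply wedge on a constant sphere.

When $s$ is the largest degree allowed for generators with $s+j=e$, that Hurewicz image is the value on $b$ of the homomorphism
$$\lambda:L\longrightarrow H_e(B^{(e)})\longrightarrow C_sH_j .$$
The first arrow is the cellular boundary. The second comes from the homology spectral sequence of $X_\bullet$, which has no terms in total degree $e+1$.

In case (i), $\alpha(b)\in F_s$ for $s=\lfloor e/2\rfloor-1$. For odd $e$ the new generator satisfies the required inequality. For $e=2j-2$ we have $\lambda=0$, so the leading term vanishes and $\alpha(b)\in F_{j-3}$. The new generator has bidegree $(j-2,j+1)$.

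In case (ii), $C_s\pi_jV$ has no nonzero cycles for $s\ge2j-3$. So $\alpha(b)\in F_s$ for $s=\lfloor(2e-4)/3\rfloor$. The new generator has $s+1\le2j-3$, with equality only when $e=3j-4$ and $s=2j-4$. In that event write $L=\ker\lambda\oplus L'$. A basis of $L'$ gives generators with independent boundaries, as (ii) requires. It remains to show that for $b\in\ker\lambda$ the leading term $\xi$ is zero, so that we can use bidegree $(2j-4,j+1)$.

For $j=2$ this holds because the Hurewicz map is injective. Let $j\ge3$. By \eqref{count}, only summands with $\varepsilon=0$ and $r\le2$ contribute to $C_s\pi_jV=C_s\pi_j$. This group is therefore free, and we may work rationally. Then $\pi_*X_p$ is a free graded Lie algebra. Let $\mathfrak l^1\supset\mathfrak l^2\supset\cdots$ be the degree $j$ part of its lower central series. The cycle $\xi$ lies in $C_s\mathfrak l^2$, and the count in \eqref{count} gives $C_s\mathfrak l^3=C_{s+1}\mathfrak l^2=0$. So $\xi$ is detected in $\pi_s(\mathfrak l^2/\mathfrak l^3)$, a summand of
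$$\bigoplus_{j_1+j_2=j+1}\pi_s(H_{j_1}\otimes H_{j_2}).$$
By (ii), $\pi_pH_{j_i}=0$ for $p>2j_i-4$. By the K\"unneth formula the displayed sum vanishes for $s>2j-6$. Thus $\xi=0$. \qed

\medskip
Put $k_0=m-1$ in case (i) and $k_0=\lceil2d/3\rceil-2$ in case (ii), and let $t=d-k_0$. We claim that
\begin{equation}\label{onto}
\pi_d\,|\tau_{\ge t}h(X_\bullet)|\longrightarrow\pi_d\,|h(X_\bullet)|=h_d(B)\quad\text{is onto.}
\end{equation}
Each added sphere $S^j$ contributes the stable stem $\pi^s_{i-j}$ to $h_i$. So for $p>0$ the group $C_ph_i$ involves only generators of bidegree $(p,j)$ with $j\le i$. In case (i) it vanishes for $p>i-2$. In case (ii) it vanishes for $p>2i-3$, and for $p=2i-3$ it equals $C_pH_i$, which has no nonzero cycles. By the choice of $t$, these cases cover $p=d-i$ for every $i<t$. Hence $\pi_d|\tau_{<t}h(X_\bullet)|=0$, which proves \eqref{onto}.

\section*{Finiteness}

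The wedges $X_p$, and the maps between them, are as complicated as $B$. We now remove this dependence.

Consider functors from $\W$ to spectra. An \emph{$i$-cell} is a functor $\Sigma^i\Sigma^\infty_+\Map(Y,-)$ with $Y\in\W$. Homotopy classes of maps from it to a functor $E$ form the group $\pi_iE(Y)$. Call $E$ \emph{$q$-finite} if it receives an objectwise $q$-connected map from a functor built from finitely many cells of dimension at most $q$. The usual rules for pseudocoherent complexes hold, by lifting cells. In a cofiber sequence $E'\to E\to E''$:
\begin{itemize}
\item if $E'$ and $E''$ are $q$-finite, so is $E$;
\item if $E'$ is $(q-1)$-finite and $E$ is $q$-finite, then $E''$ is $q$-finite.
\end{itemize}
Functors with no homotopy in degrees $\le q$ are $q$-finite, and so are all finite cell functors.

A functor $\Phi$ from $\W$ to finitely generated abelian groups is \emph{polynomial} if, for some $g$, every $\Phi(X)$ is generated by the images of the $\Phi(X_I)$ with $|I|\le g$. Let $e_I$ be the retraction of $X$ onto $X_I$. An equivalent condition is that the idempotents $\sum_{I\subset J}(-1)^{|J\setminus I|}\Phi(e_I)$ vanish for $|J|>g$. So subquotients and extensions of polynomial functors are polynomial. The functors $h_i$ are polynomial, with $g=1$.

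\head{Lemma 6} A connective functor whose homotopy groups in degrees $\le q$ are polynomial is $q$-finite.

\pf For $2\le j\le d$ let $R_j(X)=\Sigma^{-1}\Sigma^\infty\mathrm B(\Omega^jVX)$, where $\mathrm B$ is the bar construction. Let $R$ be a smash product of finitely many $R_j$, possibly none. It has three properties.

First, $R$ is connective, and $\pi_0R$ is the corresponding tensor product of the groups $\pi_jV$.

Second, $R$ is $q$-finite for all $q$. The bar filtration of $R_j$ has layers $\Sigma^{s-1}\Sigma^\infty(\Omega^jV)^{\wedge s}$. These are finite cell functors, because products of representable functors are representable, and their connectivity tends to infinity.

Third, every $\pi_iR$ is polynomial. By \eqref{hm}, $\mathrm B\Omega^jVX$ is a product of connected spaces of finite type, one constant and one for each $w$. Their connectivity tends to infinity with the length of $w$. A stable homotopy group of fixed degree is therefore generated by subproducts involving boundedly many words of bounded length.

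Next we show that every polynomial $\Phi$ has a finite filtration whose layers are quotients of functors $\pi_0R$. Only finitely many wedges have at most $g$ added spheres, so $\Phi$ is finitely generated. After filtering, we may assume it is generated by one element $\phi\in\Phi(Y)$. The set $\Gamma(X)=\pi_0\Map(Y,X)$ is naturally an abelian group, a product of groups $\pi_jVX$. The rule $[a]\mapsto a_*\phi$ defines a surjection $\Z[\Gamma]\to\Phi$. It sends $([a_1]-1)\cdots([a_u]-1)$ to
$$(a_1,\dots,a_u)_*\sum_{I\subset\{1,\dots,u\}}(-1)^{u-|I|}\,(c_I)_*\nabla_*\phi .$$
Here $\nabla$ pinches $Y$ onto the coproduct of $u$ copies of $Y$, and $c_I$ collapses the added spheres of the copies outside $I$. The alternating sum kills the image of any subwedge that misses one copy, so it is zero for $u>g$. Thus $\Phi$ is a quotient of $\Z[\Gamma]$ modulo the $(g+1)$st power of its augmentation ideal. Powers of that ideal filter this ring by quotients of the tensor powers $\Gamma^{\otimes u}$, and these are finite sums of functors $\pi_0R$.

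Now induct on $q$, starting from $q=-1$. By Postnikov towers and the filtration just found, it suffices to treat the Eilenberg--MacLane functor $H\Phi$ when $\Phi$ is a quotient of $\pi_0R$. The fiber of $R\to H\Phi$ is connective with polynomial homotopy groups, so it is $(q-1)$-finite by induction. Since $R$ is $q$-finite, so is $H\Phi$. \qed

\medskip
Fix a periodic triangulation $\Sigma$ of $\R^{n+d}$. Let $B$, $k_0$ and $t$ be as in \eqref{onto}.

\head{Lemma 7} There is a finite set of maps from the $(n+d)$-simplex to $\Th(G)$, independent of $B$, with the following property. Every class in $h_d(B)$ is represented by a compactly supported map $\theta:\R^{n+d}\to\Th(B)$ whose projection $\bar\theta$ to $\Th(G)$ restricts to one of these maps on each top simplex of $\Sigma$, and equals $\infty$ on the $(n+t-1)$-skeleton.

\pf Replace the maps $X\to G$ by fibrations. Give $\Th(X)$ the neighborhoods of $\infty$ pulled back from $\Th(G)$; this does not change its homotopy type. Let $\mathcal E$ be the simplicial set of singular simplices $z$ of $\Th(G)$ that send their $(n+t-1)$-skeleton to $\infty$. The open set $U_z=\{z\ne\infty\}$ maps to $G$, and a lift of $z$ to $\Th(X)$ is the same as a map $U_z\to X$ over $G$. For a simplicial subset $Z\subset\mathcal E$, let $Z(X)$ be the diagonal of the bisimplicial set
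$$[p]\longmapsto\coprod_{z\in Z_p}\Map_G(U_z,X).$$
This is a simplicially enriched homotopy functor of $X$. Its values are $(n+t-1)$-connected, and evaluation maps it naturally to $\Th(X)$.

Take $Z=\mathcal E$ and fix the degree $q$ in the mapping spaces. The resulting simplicial set is the Eilenberg subcomplex modelling the $(n+t-1)$-connected cover of the Thom space of the fiberwise mapping space $X^{\Delta^q}$. These spaces are all equivalent to $X$ over $G$. Hence $\mathcal E(X)$ is the $(n+t-1)$-connected cover of $\Th(X)$.

Put $E_Z(X)=\Sigma^{-n}\Sigma^\infty Z(X)$. Since $n\gg d$, the map $E_{\mathcal E}\to\tau_{\ge t}h$ is an isomorphism on homotopy in degrees $\le d$. By Lemma 6 there is a $d$-connected map $E\to E_{\mathcal E}$ of functors on $\W$, where $E$ has finitely many cells. Now $E_{\mathcal E}$ is the filtered colimit of the $E_Z$ with $Z$ finite, and $E$ is compact. So this map factors through $E_Z$ for one finite $Z$. We take $Z$ large enough for both choices of $X_\varnothing$. It does not depend on $B$.

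Realization preserves connectivity, so by \eqref{onto} the composite
$$\pi_d|E(X_\bullet)|\longrightarrow\pi_dE_Z(B)\longrightarrow h_d(B)$$
is onto. By the Freudenthal theorem, $\pi_{n+d}Z(B)\to h_d(B)$ is onto. Represent a preimage of the given class by a simplicial map from a triangulation of $S^{n+d}$. Precompose with a simplicial approximation to the identity, defined on a finely rescaled copy of $\Sigma$ and constant outside a compact set. On each simplex, $\bar\theta$ is now a simplex of $Z$ of dimension at most $n+d$, precomposed with a map of vertices. There are finitely many such maps, and the skeleton condition is preserved. \qed

\section*{Surgery}

A semialgebraic set has \emph{complexity} at most $D$ if it lies in a Euclidean space of dimension at most $D$ and is defined by at most $D$ polynomials of degree at most $D$. The coefficients are arbitrary. First-order constructions, and passage to unions of components, keep complexity bounded \cite{BCR}. A \emph{spline} is a $C^r$ piecewise polynomial map on a cubical grid, of degree depending only on $r$ and the dimension. Splines approximate continuous maps uniformly, and $C^1$ maps in the $C^1$ topology, on compact sets. However fine the grid, a spline has bounded complexity near each point.

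\head{Definition 8} A family of closed $d$-manifolds is \emph{$k$-tame} if for every $r\ge2$ there is a $D$ with the following property. Each member has a $C^r$ embedding in a Euclidean space and a $C^r$ map $f$ to $\R^k$, such that every component of every fiber has an open neighborhood over which the graph of $f$ is semialgebraic of complexity at most $D$. We call these neighborhoods \emph{good}.

\medskip
A $k$-tame family is also $(k+1)$-tame. We will use the following form of the Lebesgue number lemma.
\begin{itemize}
\item[$(**)$] Let $f$ be a continuous map from a compact metric space to $\R^k$, and choose an open neighborhood of each component of each fiber. Then there is a $\delta>0$ such that every connected set whose image has diameter less than $\delta$ lies in one of these neighborhoods.
\end{itemize}
Otherwise a Hausdorff limit of counterexamples would be a connected subset of a fiber, giving a contradiction. In particular, adding a small polynomial of bounded degree to the map in Definition 8 keeps the complexity bounded.

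\head{Lemma 9} A $k$-tame family has corner width at most $k$.

\pf Take $r=2$ and a very fine cubical grid in $\R^k$, translated so that $f$ is transverse to all its faces. The blocks are the components $Q$ of the preimages of the cubes. Rescale the cube of $Q$ to $[0,1]^k$, and let $U$ be the component of $f^{-1}(-1,2)^k$ containing $Q$. By $(**)$, the triple $(U,f|_U,Q)$ has bounded complexity.

All these triples thus lie in one semialgebraic family $(U_a,f_a,Q_a)$. We may require that $U_a$ be a $C^2$ submanifold, that $f_a$ be a proper $C^2$ map to $(-1,2)^k$ transverse to the faces of $[0,1]^k$, and that $Q_a$ be open and closed in $f_a^{-1}[0,1]^k$. These are first-order conditions.

Hardt's theorem \cite[Theorem 9.3.2]{BCR} says that a semialgebraic family of pairs is topologically trivial over each piece of a finite semialgebraic partition of the parameter space. Apply it to the sets $\{(x,f_a(x),T_xU_a,df_a(x))\}$, with the part over $Q_a$ marked. Over each connected piece, points, values, tangent planes and derivatives vary continuously with $a$. For $a$ near $a_0$, normal projection to $U_{a_0}$ is then, near $Q_a$, a local diffeomorphism close to a homeomorphism, and so an embedding. It turns $f_a$ into a $C^1$-small perturbation of $f_{a_0}$. By transversality, $Q_a\cong Q_{a_0}$. So there are finitely many types of blocks. A $C^1$-close smooth approximation of $f$ makes the blocks smooth without changing their types. \qed

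\head{Lemma 10} In each of the two cases of Lemma 5, all classes in all the groups $h_d(B)$ are represented by the members of one $k_0$-tame family.

\pf Take $\theta$ from Lemma 7. Embed the total space of $\gamma$ as a closed algebraic submanifold of a Euclidean space. Inverse stereographic projection then embeds $\Th(G)$ as a compact semialgebraic set, smooth away from $\infty$. The maps $\bar\theta$ have a common modulus of continuity. So each is approximated, to any prescribed accuracy, by a spline whose mesh is independent of $B$ and of the class.

Near the unit disk bundle, compose this spline with the normal retraction onto the total space of $\gamma$. Let $N$ be the preimage of the section of $\gamma$ obtained by projecting a small vector $v\in\R^{2n}$. For generic $v$ this preimage is transverse. The small homotopy involved is supported away from $\infty$, so it lifts to $\Th(B)$. Thus $N$ is a closed $C^r$ manifold representing the class. It has bounded complexity in every ball of a given radius, and it stays a fixed distance from the $(n+t-1)$-skeleton of $\Sigma$.

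Let $b_p$ be the function, linear on the barycentric subdivision of $\Sigma$, that is $1$ at the barycenters of $p$-simplices and $0$ at the other barycenters. The components of $\{b_p>0\}$ have bounded diameter. Off the $(n+t-1)$-skeleton, normalizing $(b_{n+t},\dots,b_{n+d})$ to have sum $1$ gives a map to the $k_0$-simplex. Approximate it on $N$ by a spline $f$ of fixed mesh, so closely that on each fiber of $f$ one of the $b_p$ is everywhere positive. The components of the fibers then have bounded diameter, so they have good neighborhoods. \qed

\head{Lemma 11} Let $0\le j\le k-1$ and $j<d$. If a family is $k$-tame, so is the family obtained from it by simultaneous surgery on any number of disjoint framed $j$-spheres.

\pf We start with general position. Let $g$ be a semialgebraic map from an $a$-dimensional set to $\R^k$, and let $\psi$ be a positive semialgebraic function on that set. Polynomials of degree $k$ interpolate at $k+1$ points. So for a generic polynomial map $P$ of degree at most $k$, the $(k+1)$-tuples of distinct points in a common fiber of $g+\psi P$ form a set of dimension at most $(k+1)a-k^2$. Hence the fibers have at most $k$ points if $a<k$, and are finite if $a=k$.

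Let $(N,f)$ be as in Definition 8, of class $C^{r+1}$. Let $\varphi:S\times D^{d-j}\to N$ be the framed embedding, where $S$ is the boundary of a disjoint union $\mathbb D$ of unit $(j+1)$-disks. Approximate $\varphi$ by a spline and retract normally to $N$. After this isotopy, $\varphi$ is $C^r$ and has bounded complexity near each point. Add a small generic polynomial to $f$. Then each fiber of $f$ meets $\varphi(S\times0)$ in at most $k$ points.

Write points of $\mathbb D$ as $\rho u$, with $u\in S$ and $0\le\rho\le1$. The surgered manifold $N'$ is obtained by gluing $\mathring{\mathbb D}\times S^{d-j-1}$ to $N\setminus\varphi(S\times0)$ by $(\rho u,v)\sim\varphi(u,\epsilon\rho v)$, for $\rho>0$. We will take $\epsilon$ very small. Combining the coordinates on these two charts by semialgebraic cutoff functions of $\rho$ embeds $N'$ in a Euclidean space of bounded dimension. One coordinate is used to number the disks.

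Fix a semialgebraic $C^r$ function $\chi$ that is $0$ on $[0,\frac14]$, less than $1$ on $[0,\frac12)$, and $1$ on $[\frac12,1]$. Put $f'=f$ outside the tube of radius $\epsilon$, and
$$f'(\rho u,v)=\chi(\rho)f\varphi(u,\epsilon\rho v)+(1-\chi(\rho))P(\rho u).$$
Setting $\epsilon=0$ in this formula gives a map $g:\mathbb D\to\R^k$. Since $j+1\le k$, we can choose $P$ so that $g$ has finite fibers on $\{\rho<\frac12\}$.

Consider $f\cup g$ on $Y=N\cup_S\mathbb D$. A component of a fiber is either a single point with $\rho<\frac12$, or a component $C$ of a fiber of $f$ with at most $k$ radial segments attached. In the first case take a small ball in $\mathbb D$ as its neighborhood. In the second, intersect a good neighborhood of $C$ with the preimage of a small ball about $f(C)$. The result meets $\varphi(S\times0)$ only within at most $k$ small balls, near which $\varphi$ has bounded complexity. Add the radial sectors $\rho>\frac14$ over this intersection. Apply $(**)$ to these neighborhoods. By compactness, finitely many of them suffice.

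Let $c:N'\to Y$ project $\mathbb D\times S^{d-j-1}$ to $\mathbb D$, stretch the shell between radii $\epsilon$ and $2\epsilon$ over the tube of radius $2\epsilon$, and be the identity elsewhere. As $\epsilon\to0$, the difference $f'-(f\cup g)\circ c$ tends uniformly to zero. So for small $\epsilon$, the map $c$ takes each component of each fiber of $f'$ into one of the chosen neighborhoods. Over the preimage of that neighborhood, the embedding of $N'$ and the map $f'$ are given by boundedly many formulas of bounded complexity, in which $\epsilon$ is only a coefficient. These preimages are good. \qed

\medskip\noindent\textit{Proof of Theorem 3}. Only the upper bounds remain. Let $M\in\mathcal S_d$.

For (a), take $B\to M$ as in $(*)$, and map $B$ constantly to $G$. Since $h_d(B)\otimes\Q=H_d(M;\Q)$, some class in $h_d(B)$ has nonzero degree over $M$. Represent it by Lemma 10, in case (i), and keep a component of nonzero degree. Lemma 9 gives $\dw(\mathcal S_d)\le m-1$.

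For (b) and (c), take $B\simeq M$, with the normal Gauss map to $G$. We may choose a cell structure of dimension $d$ with no $1$-cells, and with zero differential if $M\in\mathcal T_d$ \cite[Proposition 4C.1]{H}. Lemma 10 gives a normal bordism $W\to M$ between the identity of $M$ and a member $N$ of a $k_0$-tame family. Since $2(d-m)\le d+1$, surgery in the interior of $W$ makes $W\to M$ $(d-m)$-connected \cite[Theorem 1.2]{W1}. The inclusion of $M$ is a section of this map, so $(W,M)$ is $(d-m-1)$-connected.

By \cite[Theorem 3]{W2}, if $(W,M)$ is $q$-connected and $q\le\dim W-4$, then $W$ is built on $M\times[0,1]$ from handles of index greater than $q$. Apply this with $q=d-m-1$ and turn $W$ upside down. It is then built on $N\times[0,1]$ from handles of index at most $m+1$. Attach all the handles of each index at once. Those of index $0$ add disjoint spheres, on which we take $f$ constant. The others give at most $m+1$ applications of Lemma 11, with $j\le m$. So the manifolds $M$ form a $k$-tame family for $k=\max\{k_0,m+1\}$, and Lemma 9 applies. \qed

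\section*{Extensions}

For comparison, \emph{the family of all closed $d$-manifolds has corner width $d-1$}.

For the upper bound, let $M$ be connected. Bordism groups are finitely generated, so $M$ is bordant to a disjoint union $N$ of copies of finitely many fixed algebraic manifolds. We use oriented bordism when $M$ is orientable. With constant maps $f$, these $N$ form a tame family. Surgery makes the bordism $W$ connected, with $\pi_1W$ trivial or detected by $w_1$. Then $(W,M)$ is $1$-connected. As above, $M$ comes from $N$ by surgeries on spheres of dimension at most $d-2$, and Lemma 11 applies with $k=d-1$.

The lower bound follows quickly from known facts. Given $\nu$, a closed oriented hyperbolic manifold $M$ of large enough injectivity radius has all $\nu$-generator subgroups of $\Gamma=\pi_1M$ free \cite{KW}. Such manifolds exist by residual finiteness. Suppose $M$ has a $k$-block decomposition whose blocks have fundamental groups of rank at most $\nu$. Lift the cover $U_0,\dots,U_k$ of Lemma 4 to $\tilde M$, and let $Y$ be the nerve of the components. It is a $\Gamma$-complex of dimension at most $k$ whose stabilizers are free groups, so $H_i^\Gamma(Y)=0$ for $i>k+1$. The equivariant map $\tilde M\to Y$ makes $H_d(M)$ a retract of $H_d^\Gamma(Y)$. Hence $k\ge d-1$.

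The upper bounds also control maps. For $k$ equal to the upper bound in (b) or (c), and any finite $r$, each manifold in question has a $C^r$ map to $\R^k$ whose fiber components come from one finite list of homeomorphism types. This follows from Definition 8 and Hardt's theorem.

\section*{Applications}

Martelli \cite{Ma} asked whether finitely many blocks, glued along boundary components, produce all closed manifolds of a given dimension. Freedman \cite{F1} answered no for $d\ge4$, using the width of $\Z^k$. Brody and Klug \cite{BK} gave a second proof, also through the fundamental group, and record the simply connected case as open. Theorem 3 answers it negatively for $d\ge6$. Freedman also asked what happens if faces of codimension two are allowed. For $d\ge8$ the answer is negative even for simply connected manifolds, and no fixed codimension works in all dimensions.

The main point is the opposite inequality. In high dimensions, simple connectivity halves the codimension needed to build the manifolds with torsion-free homology, and one list serves for all their Betti numbers, cup products and characteristic classes. This is a positive counterpart to the lower bounds on fibers in \cite{G}, and to the divergence of $1$-width discussed in \cite{F2}.

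We have not found the exact value in (b). The gap of $2$ comes entirely from the last surgeries, near the middle dimension. The upper bounds in (b) and (c) agree for $d\le16$, but we do not know whether torsion raises the corner width above $d/2+O(1)$. Nothing here bears on simply connected smooth $4$-manifolds.

\section*{Acknowledgements}

Several ideas are borrowed. Bounding the homology of fibers by Lusternik--Schnirelmann arguments, also on simply connected manifolds, is due to Gromov \cite{G}, and a version appears in \cite{F1}. Resolutions by wedges of spheres are due to Stover, and Lemma 5(ii) is a version over $G$ of Blanc's vanishing line \cite{Bl}. Lemma 6 is modelled on the Breen--Deligne resolution \cite{Sc} and on the finiteness theorems of Djament and Touz\'e \cite{DT}. The finiteness in Lemma 9 is of the kind proved by Coste and Shiota \cite{CS}. The reduction to bordism through a surgery theorem follows Gromov and Lawson \cite{GL}.

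\begin{thebibliography}{99}
\bibitem{Ma} B. Martelli, Can all $n$-manifolds be obtained by gluing finitely many blocks?, mathoverflow.net/questions/42629.
\end{thebibliography}

\end{document}
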